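\documentclass{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}

\title[A threshold for generic ergodicity]{A Lyapunov threshold for generic ergodicity of periodic group extensions over translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ralston and Troubetzkoy proved that a residual set of surfaces in each stratum produces generically ergodic extensions via \emph{cuts}. We show that every surface whose nonnegative Lyapunov exponents have sum less than $2$ does so, and that almost no surface does so in a component of a stratum where the sum exceeds $2$. For prescribed values in $\Z$ or $\R$, generic ergodicity holds over every surface.
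\end{abstract}
\maketitle

\section{Introduction}

A compact translation surface is obtained by gluing Euclidean polygons along parallel sides, and it carries an area-preserving straight-line flow in each direction. By the theorem of Kerckhoff, Masur, and Smillie, this flow is uniquely ergodic in almost every direction \cite{KMS}. The fluctuations of its ergodic integrals are governed by the Lyapunov exponents $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_g\ge0$ of the Kontsevich--Zorich cocycle, where $g$ is the genus \cite{F,B}. Chaika and Eskin have shown that these exponents describe almost every direction on each individual surface \cite{CE}.

Periodic surfaces of infinite area behave less uniformly. Hubert and Weiss proved ergodicity in almost every direction for $\Z$-covers which are lattice surfaces and contain infinite strips \cite{HW}. In contrast, the periodic wind-tree model is recurrent \cite{AH} but not ergodic \cite{FU} in almost every direction. Ralston and Troubetzkoy considered Abelian extensions built from randomly placed pairs of parallel cuts. They proved that these are almost surely ergodic over square-tiled surfaces with a single-cylinder direction \cite{RT1}, and then over a residual set of surfaces in every stratum \cite[Theorem 1]{RT2}. They left aside the question of what happens over almost every surface.

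The closest later results concern one-dimensional or finite fibers. Chaika and Robertson proved ergodicity for almost every mean-zero step function, with values in $\R$ or $\Z$, over a linearly recurrent interval exchange \cite{CR}. Argentieri, Berk, and Trujillo extended the real-valued result to almost every interval exchange \cite{ABT}. Baron and Shuvaeva proved unique ergodicity for finite cyclic covers along almost every slit \cite{BS}.

In this article we show that the answer depends on the exponents. Let $G\cong\R^a\times\Z^b\times K$ with $K$ compact, put $d=a+b$, and let $\Lambda_d$ be the sum of the $d$ largest of $\lambda_2,\dots,\lambda_g$ (or of all of them, if $d\ge g$). If $\Lambda_d<1$ for a given surface, then almost every $G$-extension by cuts is ergodic in almost every direction. Thus ``residual'' in \cite{RT2} becomes ``every'' in genus two, and also in any genus for prescribed values in a group with $d\le1$. If $\Lambda_d>1$ for a component of a stratum, then over almost every surface in it the typical $\Z^d$-extension by $d$ pairs of cuts is dissipative, although it has no drift. In particular, the residual set of \cite{RT2} has measure zero in every stratum of genus at least $13$. We do not decide the boundary case $\Lambda_d=1$.

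Several ideas come from earlier work. Moving a discontinuity of the cocycle and applying the Lebesgue density theorem to the parameter is the method of \cite{CR}; its combination with a spectral gap and balanced times appears in \cite{ABT}. For the deduction of recurrence from slow growth of ergodic sums, see \cite{CC,CF}. The functions $h_j$ below are the distribution functions of Bufetov's finitely additive measures \cite{B}, and are related to the corrections of \cite{MMY}. We construct them directly because we need them on every surface. The new steps are a count of returns which works in any rank, and a volume estimate which uses the $h_j$ to deform the interval exchange.

\section{Background and Setup of the Construction}\label{sec:background}

Throughout, $M$ is a compact translation surface of area one and genus $g\ge2$, with singular set $\Sigma$ and flow $\varphi_t^\theta$ in direction $\theta$. A \emph{segment} is a straight segment with no singularity in its interior. Strata carry the Masur--Veech measure. We refer to \cite{Viana} for standard facts about interval exchanges and zippered rectangles.

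\begin{definition}
A \emph{collection of $N$ cuts} consists of $N$ pairs $\gamma_i^+,\gamma_i^-$ of parallel segments of equal length on $M$. Such collections are parameterized by initial points, directions, and lengths, that is, up to a null set, by $(M\times M\times\mathbb S^1\times\R^+)^N$ with Lebesgue measure.
\end{definition}

In \cite{RT2} the initial points are chosen in the plane and then lifted to $M$. The lifting map is locally a translation off a null set, so our statements about almost every collection also hold in that parameterization.

Fix a direction $\theta$ transverse to the cuts. Let $S_t(x)\in\Z^N$ have as its $i$th coordinate the number of times the orbit of $x$ crosses $\gamma_i^+$ during $[0,t)$, minus the number of times it crosses $\gamma_i^-$. Let $G$ be a metrizable locally compact Abelian group, let $v_1,\dots,v_N\in G$, and let $\chi:\Z^N\to G$ be the homomorphism sending the $i$th basis vector $e_i$ to $v_i$. The \emph{extension} with values $v_i$ is the flow
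\[
\tilde\varphi_t^\theta(x,v)=\bigl(\varphi_t^\theta(x),\,v+\chi(S_t(x))\bigr)
\]
on $M\times G$, with the product of area and Haar measure. We always assume that the $v_i$ generate a dense subgroup. Then $G$ is compactly generated, so $G\cong\R^a\times\Z^b\times K$ with $K$ compact. We call $a+b$ the \emph{rank} of $G$.

\begin{definition}[\cite{RT2}]
The surface $M$ \emph{produces generically ergodic extensions via cuts} if, for every $G$, for almost every collection of cuts and almost every $\theta$, the extension is ergodic for all values generating a dense subgroup of $G$. The set of these surfaces is denoted by $\EE$.
\end{definition}

The closure of the $SL(2,\R)$-orbit of $M$ supports a canonical ergodic invariant probability measure $\nu$ \cite{EM,EMM}. The \emph{exponents of $M$} are the Kontsevich--Zorich exponents $\lambda_1\ge\dots\ge\lambda_{2g}$ of $\nu$. They are symmetric about zero, and $1=\lambda_1>\lambda_2$ by \cite{F}. Put
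\[
\Lambda_d=\sum_{j=2}^{\min(d+1,g)}\lambda_j .
\]
The exponents of a connected component $\HH$ of a stratum are those of its Masur--Veech measure. They are the exponents of almost every $M\in\HH$, and they satisfy $\lambda_g>0$ \cite{F}.

Given $\theta$, rotate $M$ so that $\theta$ is vertical, and put $M_t=\operatorname{diag}(e^t,e^{-t})M$. Let $\|\cdot\|_t$ be the Hodge norm of $M_t$ on $H_1(M,\R)$ and on its dual. Over a time interval of length $s$ this norm changes by a factor of at most $e^s$.

\begin{definition}
The direction $\theta$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] The vertical flow is ergodic and has no saddle connection.
\item[(R2)] For each compactly supported continuous function $\phi$ on the stratum, $\frac1t\int_0^t\phi(M_s)\,ds\to\int\phi\,d\nu$.
\item[(R3)] There is a basis $u_1,\dots,u_{2g}$ of $H_1(M,\R)$, with dual basis $u_j^*$, such that $\|u_j\|_t=e^{\lambda_jt+o(t)}$ and $\|u_j^*\|_t=e^{-\lambda_jt+o(t)}$ as $t\to\infty$.
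\end{enumerate}
\end{definition}

On every surface almost every direction is regular. This follows from \cite{KMS} for (R1), and from \cite[Theorems 1.1 and 1.2]{CE} for (R2) and (R3).

Suppose that the vertical direction is regular, and let $X=[0,L)$ be an embedded horizontal segment. The first return map $T$ to $X$ is an ergodic interval exchange, which we take to be right-continuous. Let $\DD$ consist of $0$, $L$, and the points whose orbits reach $\Sigma$ or an end of $X$ before returning to its interior. This set divides $X$ into the \emph{exchanged intervals}, say $r$ of them. We write $S_nf=\sum_{k=0}^{n-1}f\circ T^k$.

Let $\psi=(\psi_1,\dots,\psi_N):X\to\Z^N$ be constant on each exchanged interval. For $p=(p_{ia})\in(0,L)^{4N}$ define $f^p:X\to\Z^N$ by
\begin{equation}\label{eq:f}
f^p_i=\psi_i+\sum_{a=1}^4(-1)^a\,\one_{[0,p_{ia})},
\end{equation}
and let $\PP_\psi=\{p:\int f^p=0\}$. By a \emph{slice} we mean a set of the form $\{q\in(0,L)^4:\sum(-1)^aq_a=\mathrm{const}\}$, with three-dimensional Lebesgue measure. Thus $\PP_\psi$ is a product of $N$ slices.

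\begin{lemma}\label{lem:reduction}
For almost every collection of cuts, the cocycle induced by $S_t$ on $X$ has the form $f^p+u-u\circ T$, where $p\in\PP_\psi$ for some $\psi$ and $u:X\to\Z^N$ is bounded. If a null subset of each $\PP_\psi$ is given, then for almost every collection $p$ lies outside it.
\end{lemma}
\begin{proof}
Let $P:M\to X$ send a point to the most recent visit of its orbit to $X$. Let $\gamma$ be a segment in general position, with left end $a$ and right end $b$. The number $n_\gamma(x)$ of crossings of $\gamma$ before the first return of $x$ is the number of preimages of $x$ under $P|_\gamma$. Its integral is the horizontal length of $\gamma$.

When $\gamma$ is parameterized by horizontal length, $P|_\gamma$ is a piecewise translation. At a discontinuity, either both one-sided limits lie in $\DD$, or $\gamma$ crosses $X$ at a point $c$ and the limits are $c$ and $T^{-1}c$. Hence, modulo integer functions constant on the exchanged intervals,
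\[
n_\gamma\equiv\one_{[0,Pb)}-\one_{[0,Pa)}+\sum_c\pm\bigl(\one_{[0,c)}-\one_{[0,T^{-1}c)}\bigr),
\qquad \one_{[0,T^{-1}c)}\equiv\one_{[0,c)}\circ T .
\]
Applying this to $n_{\gamma_i^+}-n_{\gamma_i^-}$, which has integral zero, gives the first claim. The points $p_{i1},\dots,p_{i4}$ are the projections of the four ends of $\gamma_i^\pm$.

The $p_{ia}$ with $a\ge2$ are coordinates on each $\PP_\psi$. The horizontal positions of any three ends of a pair of cuts can be varied independently. So the map from collections of cuts to these $3N$ coordinates is a submersion on an open set of full measure, and preimages of null sets are null. Since there are countably many $\psi$, the second claim follows.
\end{proof}

Call a subset of $X$ \emph{$s$-separated} if its points are at least $s$ apart, and \emph{$s$-dense} if it meets every subinterval of length $s$. An integer $j\ge0$ is \emph{$C$-balanced} if every orbit segment $x,Tx,\dots,T^{2^j-1}x$ is $C^{-1}2^{-j}$-separated and $C2^{-j}$-dense.

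\begin{lemma}\label{lem:balanced}
For every $\eta>0$ there is $C\ge1$ such that the $C$-balanced integers have lower density at least $1-\eta$. Consequently, for every $\epsilon>0$ and all large $n$, every orbit segment of length $n$ is $n^{-1-\epsilon}$-separated and $n^{-1+\epsilon}$-dense.
\end{lemma}
\begin{proof}
Let $Y$ be a surface in the stratum with no vertical saddle connection. There is an $\ell$ such that, on all surfaces near $Y$, every vertical segment of length $\ell$ meets every horizontal segment of length $1$. Otherwise, take counterexamples on surfaces $Y_n\to Y$ with $\ell\to\infty$, and pass to a limit. The limiting vertical path passes through $\Sigma$ at most once, so it contains a half-leaf. By minimality this half-leaf crosses the limiting horizontal path at a regular interior point. The crossing persists on $Y_n$ for large $n$, a contradiction.

By Poincar\'e recurrence, $\nu$-almost no surface has a vertical saddle connection. So there are a constant $C_0$ and an open set $\mathcal O$ with $\nu(\mathcal O)>1-\eta/2$, on which $\ell=C_0$ works and all noncontractible closed curves are longer than $1/C_0$. By (R2), the times $t$ with $M_t\notin\mathcal O$ have upper density at most $\eta/2$. Fix a large constant $c$. For all $j$ outside a set of upper density at most $\eta$, there are times
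\[
t_\pm\in[\,j\log2\pm c,\ (j+1)\log 2\pm c\,)\quad\text{with } M_{t_\pm}\in\mathcal O.
\]

The vertical segment from $x$ to $T^{2^j-1}x$ has length comparable to $2^j$. Since $c$ is large, its length on $M_{t_-}$ exceeds $C_0$, so the orbit segment is $e^{-t_-}$-dense. Its length on $M_{t_+}$ is less than $1/(2C_0)$. Two of its points at distance $s$ on $X$ give a closed curve with nonzero holonomy, whose length on $M_{t_+}$ is at most $1/(2C_0)+se^{t_+}$. Hence $s\ge e^{-t_+}/(2C_0)$. Orbits which meet $\DD$ are covered by right-continuity, after enlarging $C$.

For the last claim take $\eta$ small compared with $\epsilon$. For all large $n$ there are then $C$-balanced $j,j'$ with $n^{1-\epsilon/2}\le2^j\le n\le2^{j'}\le n^{1+\epsilon/2}$.
\end{proof}

We can now state the results.

\begin{theorem}[Threshold for Generic Ergodicity]\label{thm:main}
Every surface with $\lambda_1+\dots+\lambda_g<2$ belongs to $\EE$. In a connected component $\HH$ of a stratum, $\EE$ has full measure if the exponents of $\HH$ satisfy $\lambda_1+\dots+\lambda_g<2$, and measure zero if they satisfy $\lambda_1+\dots+\lambda_g>2$.
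\end{theorem}

This is a consequence of two more precise statements.

\begin{theorem}[Generic Ergodicity]\label{thm:ergodic}
Let $M$ be any surface and $\theta$ any regular direction. Let $v_1,\dots,v_N$ generate a dense subgroup of a group $G$ of rank $d$, and suppose that $\Lambda_d<1$. Then the extension in direction $\theta$ with these values is ergodic for almost every collection of $N$ cuts.
\end{theorem}

\begin{theorem}[Generic Dissipativity]\label{thm:escape}
Let $\HH$ be a connected component of a stratum with $\Lambda_N>1$, where $N\le g-1$. For almost every $M\in\HH$, almost every direction, almost every collection of $N$ cuts, and almost every $x\in M$,
\[
\liminf_{t\to\infty}\frac{\log\|S_t(x)\|}{\log t}\ \ge\ \frac{\Lambda_N-1}{N}>0 .
\]
In particular, the extension by $\Z^N$ with values $e_1,\dots,e_N$ is dissipative and not ergodic.
\end{theorem}

The pairs (cuts, direction) for which a given extension is not ergodic form a measurable set: it is the projection of the Borel set of triples whose last entry is a nonconstant invariant function in the unit ball of $L^\infty$. So Fubini's theorem lets us take cuts and directions in either order. The null set in Theorem~\ref{thm:ergodic} may depend on the values. It can be chosen independently of them when $G$ is countable, and also under the hypothesis of the first sentence of Theorem~\ref{thm:main}.

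\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item Every surface of genus two belongs to $\EE$.
\item Over every surface, for given values generating a dense subgroup of a group of rank at most one, almost every extension by cuts is ergodic in almost every direction.
\item In every component in genus three other than $\HH^{\mathrm{hyp}}(2,2)$, almost every surface belongs to $\EE$.
\item The set $\EE$ has measure zero in every hyperelliptic component with $g\ge4$, and in every stratum with $g\ge13$.
\item Statement (2) fails for $\Z^2$, over almost every surface in $\HH^{\mathrm{hyp}}(g-1,g-1)$ with $g\ge4$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statements (1) and (2) hold because $\lambda_2<1$. For (3), the sums of exponents of $\HH^{\mathrm{hyp}}(4)$, $\HH^{\mathrm{odd}}(4)$, $\HH(3,1)$, $\HH^{\mathrm{odd}}(2,2)$, $\HH(2,1,1)$, and $\HH(1,1,1,1)$ are $9/5$, $8/5$, $7/4$, $5/3$, $11/6$, and $53/28$ \cite{CM,EKZ}.

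By \cite{EKZ}, the sum is $g^2/(2g-1)$ for $\HH^{\mathrm{hyp}}(2g-2)$ and $(g+1)/2$ for $\HH^{\mathrm{hyp}}(g-1,g-1)$. For any component of $\HH(d_1,\dots,d_n)$, the main formula of that paper shows that the sum is at least
\[
\frac1{12}\sum_i\frac{d_i(d_i+2)}{d_i+1}\ \ge\ \frac{g(g-1)}{6g-3},
\]
where we used subadditivity of the summand and $\sum d_i=2g-2$. The last fraction exceeds $2$ when $g\ge13$, which gives (4).

In (5) the numbers $\lambda_2,\dots,\lambda_g$ have average $1/2$. There are at least three of them and they are distinct \cite{AV}, so $\lambda_2+\lambda_3>1$.
\end{proof}

Since $\EE$ is residual \cite{RT2}, ``almost every $M$'' cannot be replaced by ``every $M$'' in Theorem~\ref{thm:escape}. Components where the sum equals $2$, such as $\HH^{\mathrm{hyp}}(2,2)$, are the only ones left open by Theorem~\ref{thm:main}.

\section{Proof of Generic Ergodicity}\label{sec:ergodic}

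We keep a regular vertical direction and the section $X$. The first step is to show that, up to a small error, ergodic sums lie in a box whose sides grow at the rates $\lambda_2,\lambda_3,\dots$. Let $g_+$ be the number of positive exponents. For a continuous $h$ and a step function $f$, define $\int f\,dh$ by linearity from $\int\one_{[0,y)}\,dh=h(y)-h(0)$.

\begin{lemma}\label{lem:expansion}
There are linearly independent functions $h_1,\dots,h_{g_+}$ on $[0,L]$, vanishing at $0$ and with $h_1(y)=y$, such that:
\begin{enumerate}
\item[(a)] $h_j$ is H\"older of every exponent less than $\lambda_j$;
\item[(b)] $h_j\circ T-h_j$ is constant on each exchanged interval;
\item[(c)] if $f:X\to\R^N$ is a step function with $\int f=0$, and $\epsilon>0$, then for almost every $x$ and all $n\ge1$ there are real numbers $A_j=O(n^{\lambda_j+\epsilon})$ with
\[
S_nf(x)=\sum_{j=2}^{g_+}A_j\int f\,dh_j+O(n^\epsilon).
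\]
The implied constants do not depend on $x$ or $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{path} is a finite concatenation of segments. For an integer $k\ge0$, let $|\alpha|_k$ be the number of segments of the path $\alpha$ plus its length on $M_k$. In estimates at time $k$, write $A\lesssim B$ if $A\le C_\epsilon e^{\epsilon k}B$ for every $\epsilon>0$, where $C_\epsilon$ depends neither on $k$ nor on the paths. We use three facts:
\begin{itemize}
\item any two points are joined by a path $\sigma$ with $|\sigma|_k\lesssim1$ which avoids $\Sigma$ except possibly at its ends; we call it a \emph{$k$-connector};
\item $\|[\alpha]\|_k\lesssim|\alpha|_k$ for a closed path $\alpha$;
\item intersection numbers of paths in general position satisfy $|\alpha\cdot\beta|\lesssim|\alpha|_k|\beta|_k$, and those of homology classes satisfy $|c\cdot c'|\lesssim\|c\|_k\|c'\|_k$.
\end{itemize}
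On a compact subset of the stratum these hold with uniform constants. Indeed, the surfaces there have triangulations of bounded geometry, and two sufficiently short segments cross at most once. By (R2) there is a compact set which contains $M_t$ for some $t=k+o(k)$. Passing from $t$ to $k$ costs a factor $e^{o(k)}$, so the three facts follow.

Horizontal holonomy is a nonzero functional on $H_1(M,\R)$ whose norm at time $t$ is $O(e^{-t})$. Since $\lambda_2<1$, it vanishes on $u_2,\dots,u_{2g}$. After rescaling $u_1$ we may assume that it equals $u_1^*$.

\emph{Construction.} For a path $\gamma$, choose $k$-connectors $\sigma_k$ with the same ends, and put $c_k=[\gamma-\sigma_k]$. Then $c_{k+1}-c_k=[\sigma_k-\sigma_{k+1}]$, so by (R3)
\begin{equation}\label{eq:increments}
|u_j^*(c_{k+1}-c_k)|\lesssim e^{-\lambda_jk}\qquad(1\le j\le 2g).
\end{equation}
For $j\le g_+$ the limit $\Phi_j(\gamma)=\lim_k u_j^*(c_k)$ therefore exists, and
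\begin{equation}\label{eq:tail}
|\Phi_j(\gamma)-u_j^*(c_k)|\lesssim e^{-\lambda_jk}.
\end{equation}
On a closed path made of boundedly many $k$-connectors, $|u_j^*|\lesssim e^{-\lambda_jk}$. It follows that $\Phi_j$ does not depend on the connectors, is additive under concatenation, and equals $u_j^*$ on closed paths. It vanishes on a vertical segment $\gamma$, because $|\gamma|_k$ is then bounded. Also, $\Phi_1$ is horizontal holonomy, because that of $\sigma_k$ tends to zero.

Put $h_j(y)=\Phi_j([0,y])$. A subinterval $\gamma$ of $X$ of length at most $e^{-k}$ has $|\gamma|_k\le2$, so $|\Phi_j(\gamma)|\lesssim e^{-\lambda_jk}$ by \eqref{eq:tail}. This proves (a). A closed interval in the interior of an exchanged interval, its image under $T$, and two vertical segments bound a rectangle. So the interval and its image have the same $\Phi_j$, which proves (b). If $\sum\kappa_jh_j=0$, then $\sum\kappa_ju_j^*$ vanishes on the first-return orbits closed up along $X$. These loops span $H_1(M,\R)$, so all the $\kappa_j$ vanish.

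\emph{Proof of (c).} Let $\gamma=[0,y]$ and $c=\sum_{j\le g_+}\Phi_j(\gamma)u_j$. We have $|u_j^*(c-c_k)|\lesssim e^{-\lambda_jk}$ for every $j$. For $j\le g_+$ this is \eqref{eq:tail}. For $j>g_+$ it follows by summing \eqref{eq:increments} over the times before $k$, since $c_0$ is bounded and $\lambda_j\le0$. Hence $\|c-c_k\|_k\lesssim1$ for all $k$.

Let $I$ be the vertical segment from just below $x$ to just below $T^nx$, so that $S_n\one_{[0,y)}(x)=\gamma\cdot I$. With $k=\lceil\log n\rceil$ we have $|I|_k=O(1)$. For $0\le i\le k$ choose an $i$-connector $\tau_i$ with the same ends as $I$, and put $\tau_{k+1}=I$. For almost every $x$ these paths can be taken in general position with respect to $\gamma$ and the $\sigma_i$, simultaneously for finitely many given values of $y$.

The closed paths $\beta_i=\tau_{i+1}-\tau_i$ satisfy $|\beta_i|_i\lesssim1$, and $I=\tau_0+\sum_{i\le k}\beta_i$. Moreover
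\[
\gamma\cdot\beta_i=c_i\cdot[\beta_i]+\sigma_i\cdot\beta_i=c\cdot[\beta_i]+O(e^{\epsilon i}).
\]
Summing over $i$, we obtain
\[
S_n\one_{[0,y)}(x)=\sum_{j=1}^{g_+}A_jh_j(y)+O(n^\epsilon),\qquad
A_j=\sum_{i=0}^k u_j\cdot[\beta_i]=O(n^{\lambda_j+\epsilon}).
\]
Now write $f$ as a linear combination of functions $\one_{[0,y)}$. The term $j=1$ is $A_1\int f=0$.
\end{proof}

For the rest of the section assume the hypotheses of Theorem~\ref{thm:ergodic}, and fix $\psi$. Put
\[
\delta=\frac{1-\Lambda_d}2,\qquad b=\frac{\delta^2}{20}.
\]
Choose an integer $m$ with $2^{-m}\le b$, take $C$ from Lemma~\ref{lem:balanced} with $\eta=b/2$, and put $C_1=2^{m+1}C$. It is important that these constants are fixed before the interval $J$ and the neighborhood $U$ in the next lemma. We write $\E$ for the average over $x\in X$.

\begin{lemma}\label{lem:pairs}
Let $p\in\PP_\psi$, let $J\subset X$ be an interval, and let $U$ be a neighborhood of $0$ in $G$. There are arbitrarily large $j$ for which one can find $K>j$ and, measurably in $x$, a family $\mathcal F(x)$ of pairwise disjoint pairs $k<k'$ in $\{0,\dots,2^K-1\}$, such that
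\[
\E\,\#\mathcal F(x)\ge b\,2^K|J|/L
\]
and each pair in $\mathcal F(x)$ satisfies:
\begin{itemize}
\item $T^kx\in J$, $T^{k'}x\in J$, and $\chi(S_{k'-k}f^p(T^kx))\in U$;
\item $\{T^kx,\dots,T^{k'-1}x\}$ is $C_1^{-1}2^{-j}$-separated and $C_12^{-j}$-dense.
\end{itemize}
\end{lemma}
\begin{proof}
The composition of $\chi$ with the projection $G\to\R^d$ extends to a linear map $\R^N\to\R^d$. By Lemma~\ref{lem:expansion}(c), for almost every $x$ it sends all the $S_kf^p(x)$ with $k<2^K$ into a fixed Minkowski sum of segments. This sum has one segment of length $O(2^{K(\lambda_j+\epsilon)})$ for each $2\le j\le g_+$, and $d$ segments of length $O(2^{K\epsilon})$ along the axes. The volume of a Minkowski sum of segments in $\R^d$ is the sum of the absolute determinants of its $d$-element subfamilies. Applying this after adding $[-1,1]^d$, we see that our set meets $O(2^{K(\Lambda_d+d\epsilon)})$ unit lattice cubes.

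Choose a neighborhood $U'$ of $0$ with $U'-U'\subset U$. The preimage in $G$ of a unit cube is covered by a bounded number of translates of $U'$. Take $\epsilon$ small and $K$ large. Since $\delta<(1-\Lambda_d)\log 2$, we can color the times $k<2^K$, according to the value of $S_kf^p(x)$, with $R\le2^Ke^{-\delta K}$ colors, in such a way that $\chi(S_{k'-k}f^p(T^kx))\in U$ whenever $k<k'$ have the same color.

Let $Z=\{k<2^K:T^kx\in J\}$ and $\bar z=\E\,\#Z=2^K|J|/L$. For $0\le j\le K$ let $H_j=\sum s\log s$, where the sum is over colors and dyadic blocks of length $2^j$, and $s$ is the number of elements of $Z$ of that color in that block. Then $H_0=0$, and $H_K\ge\#Z\log(\#Z/R)$ by convexity.

Suppose that a color occurs $s$ and $s'$ times in $Z$ in the two halves of a block of length $2^{j+1}$. We can then form $\min(s,s')$ disjoint pairs of that color, each with one member in each half. Let $P_j$ be the total number of pairs so formed, over all colors and blocks. From $\log(1+t)\le\sqrt t$ we get
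\[
(s+s')\log(s+s')-s\log s-s'\log s'\le2\sqrt{ss'}\le\frac\delta2(s+s')+\frac2\delta\min(s,s').
\]
So $H_{j+1}-H_j\le\frac\delta2\#Z+\frac2\delta P_j$. We sum over $j$, average over $x$, and use Jensen's inequality:
\[
\bar z\Bigl(\delta K+\log\frac{|J|}L\Bigr)\le\E H_K\le\frac\delta2K\bar z+\frac2\delta\sum_{j<K}\E P_j .
\]
For large $K$ this gives $\sum_{j<K}\E P_j\ge\delta^2K\bar z/5=4bK\bar z$.

Fix $j_0\ge m$. Call $j$ good if $j\ge j_0$ and both $j-m$ and $j+1$ are $C$-balanced. For large $K$ at most $2bK$ of the $j<K$ are not good, and always $\E P_j\le\bar z$. Hence some good $j$ has $\E P_j\ge2b\bar z$.

From the pairs formed for this $j$, discard those with $k'-k<2^{j-m}$. In a discarded pair, $k$ is among the last $2^{j-m}$ times in the left half of its block. So on average at most $2^{-m}\bar z\le b\bar z$ pairs are discarded. The remaining pairs form $\mathcal F(x)$. They satisfy $2^{j-m}\le k'-k\le2^{j+1}$, which gives the separation and density because $j$ is good.
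\end{proof}

Next we show that a small motion of one pair of cuts has a definite chance of changing such an ergodic sum by exactly one unit.

\begin{lemma}\label{lem:move}
Let $O\subset X$ be $C_1^{-1}2^{-j}$-separated and $C_12^{-j}$-dense, and put
\[
\Delta(q)=\sum_{a=1}^4(-1)^a\,\#\bigl(O\cap[0,q_a)\bigr).
\]
Let $q^0$ be a point of a slice whose coordinates are more than $3C_12^{-j}$ from the ends of $X$. Then $|\Delta(q)-\Delta(q^0)|=1$ for a proportion at least $\beta=(24C_1^2)^{-3}$ of the points $q$ of the slice with $\|q-q^0\|_\infty\le3C_12^{-j}$.
\end{lemma}
\begin{proof}
Put $s=C_1^{-1}2^{-j}$. A \emph{gap} is an interval $(o,o']$ between consecutive points of $O$. Its length lies between $s$ and $C_12^{-j}$. Let $I_a$ be the gap containing $q^0_a$, and let $\ell$ be the least of the four lengths. The Minkowski sum $\sum(-1)^a\overline{I_a}$ is an interval $[A,B]$ of length at least $4\ell$, and it contains $\kappa=\sum(-1)^aq^0_a$.

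Suppose that $\kappa\ge(A+B)/2$. Replace a shortest gap $I_a$ by its neighbor in the direction $(-1)^a$, of length $\ell'$. On the new product of gaps $\Delta=\Delta(q^0)+1$, and the new Minkowski sum is $[A+\ell,B+\ell']$. It contains $\kappa$ at distance at least $s$ from both ends. If $\kappa<(A+B)/2$, use the other neighbor to get the same conclusion with $\Delta=\Delta(q^0)-1$.

So the sum still contains $\kappa$ after each of the four gaps is shortened by $s/4$ at both ends. This gives a point of the slice, within $2C_12^{-j}$ of $q^0$, whose coordinates lie in the new gaps at distance at least $s/4$ from $O$. On the ball of radius $s/8$ about it, $|\Delta-\Delta(q^0)|=1$. This ball has relative volume $\beta$.
\end{proof}

Recall that $v\in G$ is an \emph{essential value} of $F:X\to G$ if, for every set $B$ of positive measure and every neighborhood $U$ of $0$, there is $n\in\Z$ such that $B\cap T^{-n}B\cap\{S_nF\in v+U\}$ has positive measure. Here $S_{-n}F=-S_nF\circ T^{-n}$. The essential values form a closed subgroup. For ergodic $T$, the skew product is ergodic exactly when this subgroup is $G$ \cite{S}.

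\begin{lemma}\label{lem:essential}
For almost every $p\in\PP_\psi$, each $v_i$ is an essential value of $\chi\circ f^p$.
\end{lemma}
\begin{proof}
By symmetry we may take $i=1$. Put $\eta=\beta b/2$. Let $J$ be an interval with rational ends, and let $U$ belong to a countable basis of symmetric neighborhoods of $0$. Let $W=W(J,U)$ be the set of $q\in\PP_\psi$ for which there is $B\subset J$ with $|J\setminus B|\le\eta|J|$ and
\begin{equation}\label{eq:noreturn}
\chi(S_nf^q(x))\notin\pm v_1+U\quad\text{for all $n\ge1$ and almost all }x\in B\cap T^{-n}B.
\end{equation}
If $v_1$ is not an essential value of $\chi\circ f^q$, then \eqref{eq:noreturn} holds for some $U$ and some set of positive measure. Intersecting that set with a small interval about one of its density points shows that $q$ lies in some $W(J,U)$. So it suffices to prove that the closure $\overline W$ of each $W$ in $\PP_\psi$ is null.

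Let $p\in\overline W$. Apply Lemma~\ref{lem:pairs} to $p$, with $j$ large, and keep the families $\mathcal F(x)$ fixed. With $\bar z=2^K|J|/L$, define for $q\in\PP_\psi$
\[
\Xi(q)=\frac1{\bar z}\,\E\,\#\bigl\{(k,k')\in\mathcal F(x):S_{k'-k}(f^q-f^p)(T^kx)=\pm e_1\bigr\}.
\]
Then $0\le\Xi\le1$. The function $\Xi$ is continuous, because a small change in $q$ alters $f^q$ only on a set of small measure.

Suppose that $q\in W$, with associated set $B$. By \eqref{eq:noreturn}, for almost every $x$, each pair counted in $\Xi(q)$ has $T^kx$ or $T^{k'}x$ in $J\setminus B$. The pairs are disjoint, so
\[
\bar z\,\Xi(q)\le2^K|J\setminus B|/L\le\eta\bar z .
\]
Thus $\Xi\le\eta$ on $W$, and hence on $\overline W$.

Now let $q$ agree with $p$ in the last $N-1$ slices, and let it range over the ball of radius $3C_12^{-j}$ about $p$ in the first. Apply Lemma~\ref{lem:move} to $O=\{T^kx,\dots,T^{k'-1}x\}$ for each pair. By Fubini's theorem, the average of $\Xi$ over the ball is at least $\beta b=2\eta$. So $\Xi>\eta$ on a proportion at least $\eta$ of the ball, and this part misses $\overline W$.

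Since $j$ can be arbitrarily large, $p$ is not a density point of the section of $\overline W$ through $p$ along the first slice. This holds for every $p\in\overline W$, so all these sections are null. By Fubini's theorem, $\overline W$ is null.
\end{proof}

The $v_i$ generate a dense subgroup, so the skew product of $T$ by $\chi\circ f^p$ is ergodic for every $\psi$ and almost every $p\in\PP_\psi$. By Lemma~\ref{lem:reduction}, for almost every collection of cuts the return map of $\tilde\varphi_t^\theta$ to $X\times G$ is conjugate to one of these ergodic skew products. The flow is then ergodic too, and Theorem~\ref{thm:ergodic} is proved.

\section{Proof of Generic Dissipativity}\label{sec:escape}

We will bound the measure of the set of parameters for which $S_nf^p(x)$ is small, and then apply the Borel--Cantelli lemma. The bound is easy if the condition $\int f^p=0$ is dropped. To restore that condition, we need deformations which change $\int f^p$ substantially without changing $S_nf^p(x)$. These come from the functions $h_j$, and we first check that they move $\int f^p$ in independent directions.

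\begin{lemma}\label{lem:determinant}
Suppose that the vertical direction is regular and $N\le g_+-1$. For every $\psi$ and almost every $p\in\PP_\psi$, the vectors $\int f^p\,dh_j$, $2\le j\le N+1$, form a basis of $\R^N$.
\end{lemma}
\begin{proof}
Let $h$ be a nontrivial linear combination of $h_2,\dots,h_{N+1}$, and put $\Delta(q)=\sum(-1)^ah(q_a)$. We claim that every level set of $\Delta$ in a slice is null. Granting this, the vector $(\int f_i^p\,dh_j)_j$, which depends only on the $i$th slice, lies outside any given proper subspace of $\R^N$ almost surely. The lemma then follows by induction on $i$ and Fubini's theorem.

Let $\omega_j=\max\{|h(y)-h(y')|:|y-y'|\le2^{-j}\}$. Then $\omega_j\le2\omega_{j+1}$, and $\omega_j=O(2^{-\alpha j})$ for some $\alpha>0$. If $h$ were Lipschitz, its derivative would be $T$-invariant by Lemma~\ref{lem:expansion}(b), and hence constant. Then $h$ would be a multiple of $h_1$, contrary to linear independence. Therefore $2^j\omega_j\to\infty$.

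Take $C$ from Lemma~\ref{lem:balanced} with $\eta=\alpha/2$, and let $m$ be any positive integer. Suppose that a level set of $\Delta$ has a density point $q^0$. For large $j$, each point $q$ of the slice within $C2^{-j}$ of $q^0$ is within $2^{-j-m}$ of the level set, so $|\Delta(q)-\Delta(q^0)|\le4\omega_{j+m}$. Comparing the points $q^0+(s+t,t,0,s)$ and $q^0+(s,0,0,s)$ of the slice gives
\[
\bigl|[h(q^0_1+s+t)-h(q^0_1+s)]-[h(q^0_2+t)-h(q^0_2)]\bigr|\le8\omega_{j+m}
\]
whenever $|s|,|t|,|s+t|\le C2^{-j}$. Hence all second differences $h(y+t)-2h(y)+h(y-t)$ within the interval $Y=[q^0_1-C2^{-j},q^0_1+C2^{-j}]$ are bounded in modulus by $\zeta=16\omega_{j+m}$.

It follows that on $Y$ the function $h$ is within $\zeta$ of the affine function which agrees with it at the ends. To see this, take the second difference centered at a point of largest deviation and reaching to the nearer end. Let $\kappa$ be the slope of this affine function.

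Suppose in addition that $j$ is $C$-balanced, so that every point enters $Y$ in fewer than $2^j$ steps. Take an interval $[y,y']$ of length at most $2^{-j}$, and cut it at the points $T^{-k}z$ with $0\le k<2^j$ and $z\in(\DD\cap X)\cup\partial Y$. By separation there are at most $B=(r+2)(C+1)+1$ pieces. A power of $T$ translates the interior of each piece into $Y$, and preserves the increment of $h$ by Lemma~\ref{lem:expansion}(b). So
\[
|h(y')-h(y)-\kappa(y'-y)|\le2B\zeta .
\]
Summing over a partition of $X$ gives $|\kappa|L\le|h(L)|+2B\zeta(L2^j+1)$. Together these inequalities give $\omega_j\le C'(2^{-j}+\omega_{j+m})$, where $C'\ge1$ does not depend on $m$ or $j$. Since $2^j\omega_j\to\infty$, we conclude that $\omega_j\le2C'\omega_{j+m}$ for all large $C$-balanced $j$.

For the other $j$ we still have $\omega_j\le2^m\omega_{j+m}$. By telescoping and the H\"older bound,
\[
m\alpha\log2\le\liminf_{K\to\infty}\frac1K\sum_{j<K}\log\frac{\omega_j}{\omega_{j+m}}\le\log(2C')+\frac\alpha2\,m\log2 .
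\]
This is false for large $m$, which proves the claim.
\end{proof}

Now let $\HH$ and $N$ be as in Theorem~\ref{thm:escape}, so that $g_+=g$. Fix $0<c<(\Lambda_N-1)/N$, and choose $0<\epsilon<\lambda_g$ with
\begin{equation}\label{eq:epsilon}
\Lambda_N-Nc-5N\epsilon>1 .
\end{equation}

We now allow the interval exchange to vary. Fix an irreducible permutation $\pi$ of $r$ letters, the values in $\Z^N$ of $\psi$ on the $r$ intervals, and an integer $L_0$. Consider the triples $z=(w,p,x)$ in which $w\in(\R^+)^r$ is a vector of lengths with sum $L<L_0$, $p\in(0,L)^{4N}$, and $x\in(0,L)$. They form a bounded open convex set in $\R^D$, where $D=r+4N+1$.

Each $z$ determines an interval exchange $T$, the set $\DD$ of ends of its intervals, and a function $f^p$ as in \eqref{eq:f}. The map $\mm(z)=\int f^p\in\R^N$ is linear in $z$. Let $V$ be the set of triples with $\mm(z)=0$. Replacing the coordinates $p_{i1}$ by those of $\mm(z)$ preserves volume, and we give $V$ Lebesgue measure in the other $D-N$ coordinates.

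Let $\mathcal L_n(z)$ be the labeled list consisting of the points of $\DD$, the $p_{ia}$, and $x,Tx,\dots,T^{n-1}x$. Let $Y_n$ be the set of $z$ such that:
\begin{itemize}
\item the entries of $\mathcal L_n(z)$ are distinct;
\item $x,\dots,T^{n-1}x$ cut $[0,L]$ into intervals of length at most $2n^{-1+\epsilon}$;
\item $\|S_nf^p(x)\|_\infty\le n^c$.
\end{itemize}
Partition $Y_n$ into \emph{cells} according to the order of the entries of $\mathcal L_n(z)$. This order determines both the itinerary of $x$ and the sum $S_nf^p(x)$. For a given itinerary all the entries are linear functions of $z$. So each cell is defined by linear inequalities, and is convex. Call a cell \emph{wide} if it contains an $N$-dimensional parallelepiped $\Pi$ with
\[
\vol_N\mm(\Pi)\ge n^{\Lambda_N-N-4N\epsilon}.
\]

\begin{lemma}\label{lem:wide}
Almost every point of $V$ lies in a wide cell of $Y_n$ for only finitely many $n$.
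\end{lemma}
\begin{proof}
Fix all coordinates other than $p_{11},\dots,p_{N1}$. The $i$th coordinate of $S_nf^p(x)$ then depends only on $p_{i1}$, and it drops by one each time $p_{i1}$ passes an orbit point. So in $Y_n$ each $p_{i1}$ is confined to at most $2n^c+1$ intervals of length at most $2n^{-1+\epsilon}$. Hence
\[
\vol_D Y_n=O\bigl(n^{N(c-1+\epsilon)}\bigr).
\]

Let $Q$ be a wide cell. By convexity it contains $\frac12\bigl((Q\cap V)+\Pi\bigr)$. Integrating over the fibers of $\mm$ gives a simple form of the Rogers--Shephard inequality \cite{RS}:
\[
\vol_DQ\ge2^{-D}\,\vol_{D-N}(Q\cap V)\,\vol_N\mm(\Pi).
\]
The cells are disjoint. So the wide cells meet $V$ in a set of measure
\[
O\bigl(n^{N(c-1+\epsilon)-(\Lambda_N-N-4N\epsilon)}\bigr)=O\bigl(n^{-\Lambda_N+Nc+5N\epsilon}\bigr).
\]
This is summable by \eqref{eq:epsilon}, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{lem:deform}
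Suppose that $(\pi,w)$ is the return map of a regular vertical flow on a surface with the exponents of $\HH$. For almost every $p\in\PP_\psi$, almost every $x$, and all large $n$, the inequality $\|S_nf^p(x)\|_\infty\le n^c$ implies that $z=(w,p,x)$ lies in a wide cell of $Y_n$.
\end{lemma}
\begin{proof}
Take $p$ as in Lemma~\ref{lem:determinant}, with coordinates distinct from one another and from the points of $\DD$. By the Borel--Cantelli lemma, for almost every $x$ the point $T^kx$ never equals one of these finitely many points, and it is at distance at least $k^{-1-\epsilon}$ from them for large $k$. Together with Lemma~\ref{lem:balanced}, this shows that for large $n$ the list $\mathcal L_n(z)$ is $n^{-1-\epsilon}$-separated and the orbit segment is $n^{-1+\epsilon}$-dense. In particular, $z\in Y_n$ when the assumed inequality holds.

For $s=(s_2,\dots,s_{N+1})$ with $|s_j|\le n^{\lambda_j-1-3\epsilon}$, put
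\[
H_s(y)=y+\sum_{j=2}^{N+1}s_jh_j(y).
\]
If $|y-y'|\ge n^{-1-\epsilon}$, then Lemma~\ref{lem:expansion}(a) with exponent $\lambda_j-\epsilon$ gives
\[
\frac{|s_j|\,|h_j(y)-h_j(y')|}{|y-y'|}
=O\bigl(n^{\lambda_j-1-3\epsilon+(1+\epsilon)(1-\lambda_j+\epsilon)}\bigr)=O(n^{-\epsilon}).
\]
So for large $n$ the map $H_s$ preserves the order of $\mathcal L_n(z)$, and it multiplies the distances between entries by $1+O(n^{-\epsilon})$. We do not need it to be monotone elsewhere.

Let $z(s)$ be the triple obtained by applying $H_s$ to the points of $\DD$, to the $p_{ia}$, and to $x$. Let $T_s$ be its interval exchange. By Lemma~\ref{lem:expansion}(b), $H_s$ has the same increment over an exchanged interval of $T$ as over its image. Adding these increments in the order given by $\pi$, we see that $H_s\circ T=T_s\circ H_s$ at the left end of each exchanged interval. By (b) again, this identity holds at every point which $H_s$ sends into the corresponding interval of $T_s$. The orbit points in $\mathcal L_n(z)$ have this property, so
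\[
\mathcal L_n(z(s))=H_s(\mathcal L_n(z)).
\]
Thus $z(s)$ belongs to $Y_n$, and lies in the same cell as $z$.

The map $s\mapsto z(s)$ is affine, and
\[
\mm(z(s))=\int f^p\,dH_s=\sum_{j=2}^{N+1}s_j\int f^p\,dh_j .
\]
The vectors on the right form a basis which does not depend on $n$. So the points $z(s)$ fill a parallelepiped $\Pi$ for which $\vol_N\mm(\Pi)$ is a positive constant times $n^{\Lambda_N-N-3N\epsilon}$. For large $n$ the cell is wide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
There are countably many choices of $\pi$, $\psi$, and $L_0$. By Fubini's theorem, for every $\pi$ and all $w$ outside a null set, the conclusion of Lemma~\ref{lem:wide} holds for every $\psi$ and almost every $(p,x)\in\PP_\psi\times X$.

Almost every surface in $\HH$ is given by zippered rectangles. In these coordinates, which include the widths $w$, the Masur--Veech measure is in the Lebesgue class \cite{V,Viana}. So almost every $M\in\HH$ has a section $X$ whose vector $w$ avoids the null set. Moreover, almost every $M$ has a regular vertical direction and the exponents of $\HH$.

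For such $M$, Lemmas~\ref{lem:wide} and~\ref{lem:deform} show that $\|S_nf^p(x)\|_\infty>n^c$ for every $\psi$, almost every $(p,x)$, and all large $n$. By Lemma~\ref{lem:reduction}, for almost every collection of cuts and almost every point of $M$, the vector $S_t$ differs by a bounded amount from such a sum, with $n$ comparable to $t$. Letting $c$ increase to $(\Lambda_N-1)/N$ along a sequence gives the stated inequality in the vertical direction. The Masur--Veech measure is invariant under rotations, so Fubini's theorem gives it for almost every surface and almost every direction.

Almost every orbit in $M\times\Z^N$ therefore eventually leaves every compact set for good. The return map to $X\times\Z^N$ is thus a dissipative invertible map of a nonatomic measure space, and it cannot be ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\lambda_1+\dots+\lambda_g<2$ for $M$. Then $\Lambda_N<1$ for every $N$. By Theorem~\ref{thm:ergodic}, for almost every collection of $N$ cuts and almost every direction, the extension by $\Z^N$ with values $e_i$ is ergodic. For these cuts and directions, each $e_i$ is an essential value of the induced cocycle. Composing with $\chi$ shows that each $v_i$ is an essential value, for every group $G$ and every choice of values at once. Hence $M\in\EE$. Since almost every surface of a component has the exponents of that component, the full measure statement follows.

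If the sum for $\HH$ exceeds $2$, then $\Lambda_{g-1}>1$. Theorem~\ref{thm:escape} with $N=g-1$ shows that almost no surface of $\HH$ belongs to $\EE$.
\end{proof}

\end{document}
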